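# A two-identity proof of Segura's bound for monotonic differential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segura proved that a monotone characteristic root bounds the ratio $y/w$ of the components of a solution of $y'=ay+dw$, $w'=bw+ey$, where $d,e>0$, under a sign condition at one endpoint. We give a direct proof. One rescaling of the solution gives $(yw)'=dw^2+ey^2$. Another gives $y'=\lambda w'$, where $\lambda$ is the characteristic root. All cases of the theorem, including the absence of zeros and poles, follow at once from these two identities.

## 1. The theorem

Let $a,b,d,e$ be continuous real functions on an interval $I=(\alpha,\beta)$, possibly unbounded, with $d,e>0$. Let $(y,w)$ be a real solution of

$$y'=ay+dw,\qquad w'=bw+ey. \tag{1}$$

Where $w\neq0$, the ratio $h=y/w$ satisfies the Riccati equation

$$h'=d-(b-a)h-eh^2. \tag{2}$$

Conversely, every solution of (2) is such a ratio: take $w=\exp\int(b+eh)$ and $y=hw$. The characteristic equation

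$$e\lambda^2+(b-a)\lambda=d \tag{3}$$

has one positive and one negative root, both continuous on $I$.

Fix a sign $s$ and an endpoint $c$, with

$$(s,c)=(+1,\alpha)\qquad\text{or}\qquad(s,c)=(-1,\beta).$$

Let $\lambda$ be the root of sign $s$, and let $\bar\lambda$ be the other root. "Has sign $s$" is always meant strictly. "Near $c$" means on some subinterval of $I$ with endpoint $c$, so no limit at $c$ needs to exist.

**Theorem 1.** *Suppose that $h$ is finite and has sign $s$ near $c$.*

*(i) The ratio $h$ is finite and has sign $s$ throughout $I$.*

*(ii) Suppose also that $\lambda$ is differentiable and monotone, say $\sigma\lambda'\ge0$ on $I$ with $\sigma\in\{+1,-1\}$. If $\sigma h'>0$ near $c$, then*

$$\sigma\bigl(|\lambda|-|h|\bigr)>0\quad\text{and}\quad \sigma h'>0\qquad\text{throughout } I.$$

This contains the main theorem of Segura [1, Theorem 3]. (We use the numbering of the arXiv version.) For monotone $\lambda$, his endpoint hypothesis $\lambda'h'>0$ gives $\sigma h'>0$ near $c$. His conclusion $(|h|-|\lambda|)\lambda'<0$, which presupposes $\lambda'\ne0$, is our first inequality multiplied by $-|\lambda'|$.

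## 2. Previous proofs and what is new

**Previous proofs.** The proof in [1] extends Segura's earlier work on modified Bessel functions [2]. It follows the graph of $h$ and shows, by three separate contradictions, that the graph cannot reach $0$, escape to $\infty$, or touch the graph of $\lambda$. It treats $s=\sigma=+1$, and obtains the other cases by analogy and reflection.

The shortest version known to me is that of Ruiz-Antolín and Segura [3, Theorem 1]. It takes $h$ to be defined on the whole interval and asserts only the comparison with $\lambda$. Its proof is the contact argument, written for one of four cases. The survey [4, Theorem 2.1] uses the same argument, and first-contact proofs of such comparisons remain in use in 2026 [5, §4].

**What is new.** The contribution is the proof in §3. Its main observation is that the solution can be rescaled so that *the characteristic root is exactly the ratio of the derivatives*, $\lambda=y'/w'$. To my knowledge the theorem has not been proved this way before. The earlier proofs are already short, and the simplification consists of the following.

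- The three exclusion arguments are replaced by two applications of the product rule. There is no first contact point, no discussion of blow-up, and no argument by contradiction.
- All four choices of $(s,\sigma)$ are proved together. For the statement in [3], Step 2 below suffices by itself.
- Zeros of $\lambda'$ need no attention. The contact argument gives no contradiction at such a point.

Section 4 deduces the other general bounds of [1]. Section 5 uses the same identity to remove the differentiability of $\lambda$ and, under a divergence condition, the hypothesis on $h'$.

**Credit for the ingredients.** Step 1 is the analogue for systems of the classical identity $(uu')'=u'^2+qu^2$ for $u''=qu$. Integrating factors are standard in Riccati comparison; see, for example, the linear equation for the deviation from a root in [6, §3]. Once $y'=\lambda w'$, the function $\lambda w-y$ in Step 2 becomes the auxiliary function used by Pinelis [7] (up to sign) and Yang [8] for l'Hôpital's monotone rule. None of these results is assumed in the proof.

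## 3. Proof of Theorem 1

By the choice of $(s,c)$:

> $(*)$ A nondecreasing function on $I$ that has sign $s$ near $c$ has sign $s$ throughout $I$.

Multiplying $(y,w)$ by $\exp\int m$, with $m$ continuous, replaces $(a,b)$ by $(a+m,b+m)$. It leaves $d,e,h,\lambda,\bar\lambda$ unchanged. We may therefore prescribe either $a+b$ or $a$.

**Step 1.** Rescale so that $a+b=0$. Then (1) gives

$$(yw)'=dw^2+ey^2\ge0. \tag{4}$$

By $(*)$, $yw$ has sign $s$ throughout $I$. This proves (i). Replacing $(y,w)$ by $(-y,-w)$ if necessary, we may assume $w>0$.

**Step 2.** Rescale instead so that $a=e\lambda$. Then (3) reads $d=b\lambda$, so (1) gives

$$y'=\lambda w',\qquad\text{and hence}\qquad(\lambda w-y)'=\lambda'w. \tag{5}$$

Thus the function

$$G=\sigma(\lambda w-y)=s\,w\,\sigma\bigl(|\lambda|-|h|\bigr)$$

is nondecreasing. Factoring (2) as

$$h'=e(h-\bar\lambda)(\lambda-h)=e\bigl(|h|+|\bar\lambda|\bigr)\bigl(|\lambda|-|h|\bigr)$$

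shows that $\sigma h'$ and $sG$ have the same sign. So $G$ has sign $s$ near $c$, and by $(*)$ throughout $I$. This proves (ii). ∎

Geometrically, (5) says that the rescaled curve $(w,y)$ has slope $\lambda$. It is therefore convex or concave when $\lambda$ is monotone. The theorem compares its tangent with the ray from the origin, whose slope is $h$.

## 4. The other general bounds

### The opposite endpoint condition

Keep the hypothesis of Theorem 1(i), and let $\lambda$ be differentiable and strictly monotone with direction $\sigma$. By (5), $G$ is strictly increasing. It therefore has at most one zero, where it passes from negative to positive.

Take $s=+1$ and suppose that $\sigma h'<0$ near $\alpha$. If $G$ has no zero, then $\sigma(h-\lambda)>0$ throughout $I$. Otherwise $h$ has exactly one critical point, which is a minimum if $\sigma=+1$ and a maximum if $\sigma=-1$. This is [1, Theorem 2].

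### Difference-differential systems

Suppose that, for $n=n_0,n_0+1,\dots$,

$$y_n'=a_ny_n+d_ny_{n-1},\qquad y_{n-1}'=b_ny_{n-1}+e_ny_n .$$

Assume that each ratio $h_n=y_n/y_{n-1}$ satisfies the hypotheses of Theorem 1(ii), with root $\lambda_n$. By (3) we may define

$$\mu_n=b_n+e_n\lambda_n=a_n+d_n/\lambda_n .$$

Write $A\prec B$ for $\sigma(B-A)>0$. In (c) and (d) below, the neighbouring index is assumed to have the same $s$ and $\sigma$, as is implicit in [1].

**Corollary 2.** *The following hold throughout $I$.*

*(a)* $\ |h_n|\prec|\lambda_n|$.

*(b)* $\ s\,\dfrac{y_{n-1}'}{y_{n-1}}\prec s\mu_n\prec s\,\dfrac{y_n'}{y_n}$.

*(c)* $\ \dfrac{d_n}{s(\mu_{n+1}-a_n)}\prec|h_n|$, *wherever the denominator is positive.*

*(d)* $\ \dfrac{s(\mu_{n-1}-b_n)}{e_n}\prec|h_n|$, *for $n\ge n_0+1$.*

*Proof.* Part (a) is Theorem 1. The system gives

$$s\frac{y_{n-1}'}{y_{n-1}}=sb_n+e_n|h_n|,\qquad s\frac{y_n'}{y_n}=sa_n+\frac{d_n}{|h_n|}.$$

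Replacing $|h_n|$ by $|\lambda_n|$ turns both right sides into $s\mu_n$, so (a) gives (b).

The left half of (b) at index $n+1$ reads $sa_n+d_n/|h_n|\prec s\mu_{n+1}$, which gives (c). The right half at index $n-1$ reads $s\mu_{n-1}\prec sb_n+e_n|h_n|$, which gives (d). ∎

To match the notation of [1], put $\eta_n=(b_n-a_n)/(2\sqrt{d_ne_n})$. Then

$$|\lambda_n|=\sqrt{\frac{d_n}{e_n}}\Bigl(\sqrt{1+\eta_n^2}-s\eta_n\Bigr),\qquad s\mu_n=s\,\frac{a_n+b_n}{2}+\sqrt{d_ne_n}\sqrt{1+\eta_n^2}.$$

Thus (a) is the first Perron–Kreuser bound [1, Theorem 5], and (b) is the Liouville–Green bound [1, Theorem 8]. (The right-endpoint condition $h_n>0$ printed in Theorem 5 should read $h_n<0$, as in Theorem 3, from which it is derived.) Furthermore,

$$s(\mu_{n+1}-a_n)=s(b_{n+1}-a_n)+e_{n+1}|\lambda_{n+1}|,$$

$$s(\mu_{n-1}-b_n)=-s(b_n-a_{n-1})+d_{n-1}/|\lambda_{n-1}|.$$

Substitution shows that the left sides of (c) and (d) are the second Perron–Kreuser bounds $S_n^{s+}$ and $S_n^{s-}$ of [1, Theorems 6 and 7]. The hypothesis of Theorem 6 there is $s(b_{n+1}-a_n)>0$, which makes the denominator in (c) positive.

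## 5. Two extensions

This section is not needed for the results above. We use the normalization of Step 2, so that $a=e\lambda$, $b=d/\lambda$ and $w>0$.

### The root need not be differentiable

The identity $y'=\lambda w'$ uses only the continuity of $\lambda$. If $\lambda$ is monotone, Riemann–Stieltjes integration by parts gives

$$(\lambda w-y)(x)-(\lambda w-y)(t)=\int_t^x w\,d\lambda. \tag{6}$$

So $G$ is nondecreasing whenever $\sigma\lambda$ is, and strictly increasing whenever $\sigma\lambda$ is. Hence Theorem 1 and §4 hold without the assumption that $\lambda$ is differentiable.

### The hypothesis on $h'$ can be automatic

**Proposition 3.** *Suppose that $h$ is finite and has sign $s$ near $c$, and that $\sigma\lambda$ is strictly increasing. Assume that either*

- *$\sigma=+1$ and $\int e|\lambda|$ diverges at $c$, or*
- *$\sigma=-1$ and $\int d/|\lambda|$ diverges at $c$.*

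*Then $\sigma(|\lambda|-|h|)>0$ and $\sigma h'>0$ throughout $I$.*

*Proof.* By Theorem 1(i), $h$ has sign $s$ on $I$. In our normalization,

$$s\frac{y'}{y}=e|\lambda|+\frac{d}{|h|},\qquad s\frac{w'}{w}=\frac{d}{|\lambda|}+e|h|.$$

Thus $|y|$ and $w$ strictly decrease as we move towards $c$. In the first case $|y|\to0$ at $c$, and in the second case $w\to0$ at $c$.

Fix $x\in I$ and take $t$ between $c$ and $x$. Since $y'=\lambda w'$, Cauchy's mean value theorem gives

$$|y(x)|-|y(t)|=|\lambda(\xi)|\,\bigl(w(x)-w(t)\bigr)$$

for some $\xi$ between $t$ and $x$. The function $\sigma|\lambda|=s\sigma\lambda$ increases as we move away from $c$. Therefore

$$|y(x)|\le |y(t)|+|\lambda(x)|\,w(x)\qquad\text{if }\sigma=+1,$$

$$|y(x)|\ge|\lambda(x)|\,\bigl(w(x)-w(t)\bigr)\qquad\text{if }\sigma=-1.$$

Letting $t\to c$ gives $sG(x)\ge0$ in both cases. By (6), $G$ is strictly increasing on the open interval $I$, so it would change sign at any zero. Hence $sG>0$ throughout $I$. Both conclusions follow as in Step 2. ∎

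**Example.** The parabolic cylinder function $U(n,x)$ is positive on $\mathbb R$ for $n>-\tfrac12$, by its integral representation [9, 12.5.1]. By [9, 12.8.2–3], the functions $y_n=(-1)^{\lfloor n\rfloor}U(n,x)$ satisfy the system of §4 with

$$a_n=\frac x2,\qquad b_n=-\frac x2,\qquad d_n=1,\qquad e_n=n-\frac12 .$$

For $n>\tfrac12$ we have $s=-1$, $c=+\infty$, and

$$\lambda_n=\frac{-2}{x+\sqrt{x^2+4n-2}},\qquad \mu_n=-\frac12\sqrt{x^2+4n-2}.$$

The root is strictly increasing, and $e_n|\lambda_n|\sim(n-\tfrac12)/x$ is not integrable at $+\infty$. Proposition 3 and Corollary 2(a),(c) give

$$\frac{2}{x+\sqrt{x^2+4n+2}}<\frac{U(n,x)}{U(n-1,x)}<\frac{2}{x+\sqrt{x^2+4n-2}}\qquad\left(x\in\mathbb R,\ n>\tfrac12\right).$$

These bounds are due to Segura. The derivations in [1, 4] check the endpoint condition with an asymptotic expansion of $U$. Here positivity is enough.
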